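# Stable Nonlinear Resonances of Lattice Modes in a Bose–Einstein Condensate at Constant Scattering Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the compression of a quasi-one-dimensional Bose–Einstein condensate by a harmonic trap in the presence of an optical lattice. The known nonlinear resonances of sinusoidal lattice modes use an interaction strength that diverges at the resonance. We show that the resonance also occurs at constant scattering length. We prove that it is then asymptotically stable under localized perturbations, at every amplitude and for both signs of the interaction. The same holds for every periodic initial state of finite energy per cell, in a comoving lattice of bounded depth or with the lattice switched off. If the interaction instead grows as a power $\gamma\in(0,1)$ of the compression factor, every sinusoidal mode is linearly unstable. For the cubic Schrödinger equation, the result extends asymptotic completeness around one Dirac mass to arrays of Dirac masses of arbitrary size.

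*Keywords:* Bose–Einstein condensate, optical lattice, nonlinear resonance, asymptotic stability

## 1. Introduction

A harmonic trap acts on a matter wave as a lens. Das and Panigrahi [1] used this to construct exact solutions of the Gross–Pitaevskii (GP) equation with density $k(t)(a+b\cos^2T)$, where $T=k(t)(z-l(t))$. The compression factor $k$ diverges at a finite time, which they call a nonlinear resonance. In their construction the interaction strength is proportional to $k$ and the lattice depth to $k^2$, so both controls diverge. Stability is argued from the Vakhitov–Kolokolov criterion, and only for repulsive interactions. The question is a serious one: the resonance corresponds to infinite time in the comoving frame, so an instability has unlimited time to act.

The underlying stationary waves were found by Bronski, Carr, Deconinck and Kutz [2]. Simulations show them to be unstable when the density offset is small [3]. Machholm, Pethick and Smith [4] studied their long-wave instability hydrodynamically, and Bronski and Rapti [5] gave a rigorous instability criterion for stationary waves in a lattice.

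The closest rigorous work concerns the cubic Schrödinger equation without potentials. Banica and Vega [6] proved that small localized perturbations of a wave focusing to *one* Dirac mass scatter. Waves focusing to several Dirac masses were constructed in [7, 8], and their dynamics within the periodic class was determined in [9]. Guérin [10] constructed a class of smooth perturbations of them; see also the survey [11]. To our knowledge, stability under general small localized perturbations, prescribed before the focusing time, has not been proved for two or more masses. A sinusoidal mode focuses to two.

In this paper we prove this stability, with a trap and a lattice present and with no restriction on the amplitude of the background. The main new step is a logarithmic bound for the linearized flow, in which all Bragg components are coupled. Two ideas are taken from [6, 7, 9]: integration by parts in nonresonant phases, and the separate treatment of times before and after the dispersive time of a sideband. We also show that any power-law growth of the interaction slower than that of [1] makes the sinusoidal modes unstable.

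Sec. 2 sets up the model and Sec. 3 describes the resonant solutions. The two theorems are stated and discussed in Sec. 4. The linearized flow is estimated in Sec. 5. Stability is proved in Sec. 6 and instability in Sec. 7. We conclude in Sec. 8.

## 2. Theoretical model

We use the dimensionless GP equation of [1], with the chemical potential absorbed in the real potential $V$:

$$i\psi_t=-\tfrac12\psi_{zz}+\big[\tfrac12M(t)z^2+V(t,T)\big]\psi+g(t)|\psi|^2\psi,\qquad T=k(t)(z-l(t)).\tag{1}$$

The trap parameter $M$ is continuous. The centre $l$ and the width $w=1/k$ both solve $\ddot x+Mx=0$, with $w(0)>0$. The chirp $c=\dot k/k$ then obeys $\dot c-c^2=M$. We assume that $w$ has a first positive zero $t_*$, the *resonance time*, and put $\beta=-\dot w(t_*)>0$.

The lens transformation [12] is

$$\psi=\mathcal U(t)\phi=\sqrt k\,e^{i\Theta}\phi(\tau,T),\qquad \tau=1+\int_0^tk^2\,dt',$$

$$\Theta=-\tfrac c2(z-l)^2+\dot l\,(z-l)+\tfrac12\int_0^t(\dot l^2-Ml^2)\,dt'.$$

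It is unitary in $L^2$. Writing $y$ for $T$, substitution gives

$$i\phi_\tau=-\tfrac12\phi_{yy}+v\phi+\kappa|\phi|^2\phi,\qquad v=V/k^2,\quad \kappa=g/k.\tag{2}$$

As $t\to t_*$ we have $\tau\to\infty$ and $dk/d\tau=-\dot w\to\beta$. Hence $k/\tau$ is bounded above and below by positive constants.

Except in Theorem 2 and Sec. 7, we assume $g\in C^1[0,t_*]$. The main example is a constant $g$ of either sign. With a prime denoting $d/d\tau$, we have $\kappa'=w^2\,d(gw)/dt$, so

$$|\kappa|\le C/\tau,\qquad |\kappa'|\le C/\tau^2.\tag{3}$$

We write $K(\tau)=\int_1^\tau\kappa$, $L(x)=1+\max(0,\log x)$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. The space $h^1$ consists of sequences with $\sum(1+j^2)|x_j|^2<\infty$. It embeds in $\ell^1$ and is an algebra under convolution. Constants may depend on the controls and on the background, but not on time or on the sideband parameter $\eta$ introduced below. For $\rho(\tau)\to0$, integration by parts gives

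$$\Big|\int_\tau^\infty\rho(\sigma)e^{i\omega\sigma}d\sigma\Big|\le\frac1{|\omega|}\Big(|\rho(\tau)|+\int_\tau^\infty|\rho'|\Big).\tag{4}$$

## 3. Sinusoidal and periodic excitations

We consider two families of solutions $\Phi$ of (2). In both, $m$ denotes the mean of $|\Phi|^2$ over a period.

**Family I: sinusoidal modes.** For real nonzero $A,B$, put

$$\Phi=(Ae^{iy}+Be^{-iy})e^{-i\tau/2},\qquad |\Phi|^2=a+b\cos^2y,$$

where $a=(A-B)^2$ and $b=4AB$. Choose $V=-gk\,(a+b\cos^2T)$. Then $v+\kappa|\Phi|^2=0$, so $\Phi$ solves (2) for *any* $g(t)$. The choice $g\propto k$ gives the modes of [1]. For constant $g$, the lattice depth grows only as $k$.

**Family II: arbitrary periodic states.** Let $V$ be $2\pi$-periodic in $T$, with $V$ and $\partial_TV$ continuous and bounded on $[0,t_*)\times\mathbb R$. This includes $V_0(t)\cos^2T$ with bounded depth, and $V=0$. Let $\Phi$ be the solution of (2) with an arbitrary initial value in $H^1(\mathbb T)$.

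The following lemma adapts an argument of [9] to the presence of a lattice.

**Lemma 1.** *In Family II, $\Phi$ exists for all $\tau\ge1$. There is $(A_j)\in h^1$, with $\sum|A_j|^2=m$, such that*

$$\|\Phi-\Phi^\infty\|_{H^1(\mathbb T)}\le C/\tau,\qquad \Phi^\infty=\sum_j\alpha_j(\tau)e^{ijy-ij^2\tau/2},\qquad\alpha_j=A_je^{-i\mu_jK},\tag{5}$$

*where $\mu_j=2m-|A_j|^2$.*

*Proof.* Local existence follows by contraction in the algebra $H^1(\mathbb T)$, and $m$ is conserved. With angular brackets for the mean, let $\mathcal E=\frac12\langle|\Phi_y|^2+\kappa|\Phi|^4\rangle$. Then

$$\mathcal E'=\tfrac12\kappa'\langle|\Phi|^4\rangle-\langle v_y\,\mathrm{Im}(\bar\Phi\Phi_y)\rangle,\qquad \langle|\Phi|^4\rangle\le m\|\Phi\|_\infty^2\le C(1+\|\Phi_y\|_2).$$

For a large constant $C_0$, therefore, $\mathcal E+C_0$ controls $1+\|\Phi_y\|_2^2$, and $|\mathcal E'|\le C\tau^{-2}(\mathcal E+C_0)$. So $\Phi$ is global and bounded in $H^1(\mathbb T)$.

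Write $\Phi=\sum\Phi_j(\tau)e^{ijy-ij^2\tau/2}$. Then

$$i\Phi_j'=\kappa(2m-|\Phi_j|^2)\Phi_j+\kappa\sum_{\substack{p-q+n=j\\ q\ne p,\ q\ne n}}\Phi_p\bar\Phi_q\Phi_n\,e^{i(p-q)(n-q)\tau}+O_{h^1}(\tau^{-2}).$$

In particular $\|(\Phi_j')\|_{h^1}\le C/\tau$. Remove the first term by setting

$$\tilde\Phi_j=\Phi_j\exp\Big(i\int_1^\tau\kappa(2m-|\Phi_j|^2)\Big).$$

Every frequency in the sum is a nonzero integer. By (3), (4) and the algebra property, $(\tilde\Phi_j)$ converges in $h^1$ at rate $1/\tau$.

Consequently $|\Phi_j|^2$ converges at rate $1/\tau$, uniformly in $j$. Calling its limit $|A_j|^2$, the integral $\int_1^\tau\kappa(|\Phi_j|^2-|A_j|^2)$ converges at the same rate. Absorbing its limit in the phase of $A_j$ gives (5). ∎

Family I also satisfies (5), with $\Phi=\Phi^\infty$, $A_1=A$, $A_{-1}=B$, all other $A_j=0$, and all $\mu_j=0$.

In both families the mean density of $\psi_0=\mathcal U\Phi$ is $mk(t)$, which diverges at $t_*$ when $m>0$. Completing the square in the phase shows that the $j$th Bragg component concentrates at $z=l(t_*)+j/\beta$. Up to a phase, it tends to a Dirac mass of weight $\sqrt{2\pi/\beta}\,|A_j|$.

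## 4. Results and discussion

Put $\psi=\mathcal U(\Phi+u)$. Then

$$iu_\tau=-\tfrac12u_{yy}+\kappa\big(\lambda|\Phi|^2u+\Phi^2\bar u\big)+v_1u+\kappa\mathcal N,\qquad \mathcal N=2\Phi|u|^2+\bar\Phi u^2+|u|^2u.\tag{6}$$

Here $(\lambda,v_1)=(1,0)$ in Family I and $(\lambda,v_1)=(2,v)$ in Family II. We denote by $S(\tau,s)$ the real-linear propagator of (6) with $\mathcal N$ omitted.

**Theorem 1 (stable resonance).** *Let $g\in C^1[0,t_*]$, and let $\Phi$ belong to Family I or II. There are $\epsilon_0,C>0$ with the following property. Take any $t_0\in[0,t_*)$ and any $f\in H^1(\mathbb R)$ with $\epsilon=\|f\|_{H^1}\le\epsilon_0k(t_0)^{1/4}$. Then the solution of (1) with $u=f$ at time $t_0$ exists on $[t_0,t_*)$, and:*

*(a) $\sup_z|\psi-\psi_0|\le C\epsilon\sqrt{k}$, and $k^{-1/2}\sup_z|\psi-\psi_0|\to0$ as $t\to t_*$. In particular,*

$$|\psi(z,t)|^2=k(t)\big(|\Phi(\tau,T)|^2+o(1)\big)\quad\text{uniformly in }z.$$

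*(b) $\|\psi-\psi_0\|_{L^2}\le\|u\|_{H^1}\le C\epsilon\,L\big(k(t)/k(t_0)\big)$.*

*(c) If also $(1+y^2)^{1/2}f\in H^1$, then $e^{i\lambda mK}e^{-i\tau\partial_y^2/2}u(\tau)$ converges in $H^1$ as $\tau\to\infty$. Moreover, $e^{i\lambda mK}(\psi-\psi_0)$ converges in $L^2$ as $t\to t_*$.*

**Theorem 2 (instability for a growing interaction).** *Let $\Phi$ belong to Family I, and let $g=g_0k^\gamma$ with $g_0\ne0$. Suppose that $0<\gamma<1$, or that $\gamma=1$ and $|g_0|$ is small enough in terms of $A,B$. There is $c_1>0$ such that, for every large $s$, some nonzero $f\in H^1$ and some $s'\in[s,2s]$ satisfy*

$$\|S(s',s)f\|_\infty\ge e^{c_1s^\gamma}\|f\|_{H^1}.$$

*The bound in Theorem 1(a) then fails for every choice of $\epsilon_0$ and $C$.*

Thus $\gamma=0$ is the exact threshold within the range $0\le\gamma<1$. The case $\gamma=1$ is the protocol of [1]. It shows that the Vakhitov–Kolokolov condition does not ensure stability for repulsive interactions, in agreement with [3, 4].

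### 4.1. Regular harmonic trap: $M=q^2$

With no initial chirp, $k=k_0/\cos qt$ and $t_*=\pi/2q$. Take $g$ constant and $V=0$, and start from the sinusoidal profile. This describes release from the lattice into a static trap, so no control varies during the compression. Family II applies. For every nearby state, the peak density in each period is at least $(m-o(1))k_0/\cos qt$.

### 4.2. No trap: $M=0$

An initial chirp $c_0>0$ gives $k=k_0/(1-c_0t)$. For $V=0$ and constant $g$, Eq. (1) is the cubic Schrödinger equation. Theorem 1(c) is then asymptotic completeness around waves that focus to finitely or infinitely many equally spaced Dirac masses, with weights in $h^1$ of any size. The result of [6] treats a single mass, for perturbations in $L^1\cap L^2$.

### 4.3. Expulsive oscillator: $M=-q^2$

Here $k_0w=\cosh qt-(c_0/q)\sinh qt$. A resonance occurs exactly when $c_0>q$, and Theorem 1 applies to it as well.

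## 5. Growth of the linear excitations

### 5.1. Sideband equations

Write $u=\int\hat u(\xi)e^{i\xi y}d\xi$. For $0<\eta<\frac12$, define

$$U_j^+=e^{i(j+\eta)^2\tau/2}\,\hat u(j+\eta),\qquad U_j^-=e^{-i(j-\eta)^2\tau/2}\,\overline{\hat u(j-\eta)}.$$

We measure $U=(U^+,U^-)$ in $h^1\times h^1$. Then $\|u\|_{H^1}^2$ is comparable to $\int_0^{1/2}\|U\|^2d\eta$. Since the coefficients are periodic, the linearized equation does not mix different $\eta$. By (5), it reads

$$\begin{aligned}i(U_j^+)'={}&\lambda\kappa\sum_{n+p-q=j}\alpha_p\bar\alpha_q\,e^{i(p-q)(n-q+\eta)\tau}U_n^+\\&+\kappa\sum_{p+q-n=j}\alpha_p\alpha_q\,e^{i(n-p-\eta)(n-q-\eta)\tau}U_n^-+O(\tau^{-2})U.\end{aligned}\tag{7}$$

The equation for $U^-$ follows by conjugating, replacing $\eta$ by $-\eta$ and exchanging $U^\pm$. The last term is an operator of norm $O(\tau^{-2})$, which comes from $v_1$ and $\Phi-\Phi^\infty$. The whole generator has norm at most $C/\tau$. Hence the propagator $S_\eta(\tau,s)$ of (7) is bounded whenever $\tau/s$ is bounded.

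**Proposition 2.** *For $1\le s\le\tau$,*

$$\|S_\eta(\tau,s)\|\le C\,L\big(\min(\tau,\eta^{-2})/s\big).\tag{8}$$

*For each $\eta$, the vectors $e^{\pm i\lambda mK}U^\pm$ converge in $h^1$ as $\tau\to\infty$.*

The proof occupies Secs. 5.2–5.4.

### 5.2. Removal of oscillating terms

**Lemma 3.** *Let $G,E$ be operators with $\|G\|+\|E\|\le C/\tau$. Suppose that $F(\tau)=-\int_\tau^\infty E$ exists, and that $\|F\|\le Cs_0/\tau$ for $\tau\ge s_0$. Let $\Lambda$ be either the constant $1$ or the function $L$.*

*If the propagator of $U'=GU$ is bounded by $C\Lambda(\tau/s)$ for $s_0\le s\le\tau<s_1$, then so is that of $U'=(G+E)U$, with a new constant independent of $s_0,s_1$. If $G=0$ and $s_1=\infty$, every solution converges.*

*Proof.* Choose $C_1$ so that $\|F\|\le\frac12$ for $\tau\ge C_1s_0$. The interval $[s_0,C_1s_0]$ costs only a constant, so we may take $s\ge C_1s_0$. The vector $\tilde U=(1-F)U$ satisfies

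$$\tilde U'-G\tilde U=(GF-FG-FE)U,\tag{9}$$

and the right side has norm at most $Cs_0\tau^{-2}\|\tilde U\|$. By Duhamel's formula, $\varphi(\tau)=\|\tilde U(\tau)\|/\Lambda(\tau/s)$ obeys

$$\varphi(\tau)\le C\varphi(s)+C\int_s^\tau s_0\sigma^{-2}\Lambda(\sigma/s)\varphi(\sigma)\,d\sigma.$$

The kernel has bounded integral, so Gronwall's inequality gives the bound. If $G=0$, then $\tilde U'$ is integrable and $F\to0$, which gives convergence. ∎

Put $r_j=|A_j|$. In (7), the amplitude multiplying each exponential is $O(r_pr_q/\tau)$. Its derivative is $O(r_pr_q/\tau^2)$, because the $\mu_j$ are bounded. By (4) and the algebra property, any collection of terms whose frequencies have modulus at least $1/(4s_0)$ is an admissible $E$ in Lemma 3. So is the $O(\tau^{-2})$ term, for every $s_0\ge1$.

*Late times, $\tau\ge\eta^{-2}$.* The terms with $p=q$ in the first sum add up to $\lambda m\kappa U_j^+$. The factors $e^{\pm i\lambda mK}$ remove them and preserve the amplitude bounds. Every other frequency has modulus at least $\eta^2$. Lemma 3, with $G=0$ and $s_0=\eta^{-2}$, gives boundedness and convergence.

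It remains to prove the bound $CL(\tau/s)$ for $s\le\tau\le\eta^{-2}$.

### 5.3. The resonant system

Call a term of (7) *resonant* if $p=q$ or $n=q$ in the first sum, or if $n=p$ or $n=q$ in the second. All other frequencies have modulus at least $\frac14$. By Lemma 3 with $s_0=1$, it suffices to bound the system formed by the resonant terms.

Write $\alpha_j=r_je^{i\vartheta_j}$ with $\vartheta_j'=-\mu_j\kappa$, and set

$$W_j^\pm=e^{\mp i\vartheta_j}e^{-i(j\eta\pm\eta^2/2)\tau}U_j^\pm .$$

With $J=\mathrm{diag}(j)$, the resonant system becomes

$$i(W^\pm)'=\big(\eta J\pm\tfrac12\eta^2\big)W^\pm\pm\kappa\,(PW^\pm+QW^\mp),$$

$$P=\lambda rr^{\mathsf T}+\mathrm{diag}(\lambda m-\mu_j-\lambda r_j^2),\qquad Q=2rr^{\mathsf T}-\mathrm{diag}(r_j^2).$$

The matrices $P,Q$ are bounded on $h^1$. For $X=(W^++W^-)/2$ and $Y=(W^+-W^-)/2i$ we obtain

$$\begin{aligned}X'&=-i\eta JX+\big[\tfrac12\eta^2+\kappa(P-Q)\big]Y,\\ Y'&=-i\eta JY-\big[\tfrac12\eta^2+\kappa(P+Q)\big]X.\end{aligned}\tag{10}$$

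These changes of variable preserve norms up to a fixed factor.

### 5.4. Bounds for the two families

*Family II.* Since $\lambda=2$ and $\mu_j=2m-r_j^2$, we have the exact cancellation $P=Q$. The operator $-i\eta J$ generates a unitary group on $h^1$. For $\tau\le\eta^{-2}$ we have $\eta^2\le1/\tau$, so

$$\|X(\tau)\|\le\|X(s)\|+\tfrac12\eta^2\int_s^\tau\|Y\|\,d\sigma,\qquad \|Y(\tau)\|\le\|Y(s)\|+C\int_s^\tau\|X\|\frac{d\sigma}\sigma.$$

Substituting the first inequality into the second gives

$$\|Y(\tau)\|\le\|Y(s)\|+C\|X(s)\|\log\frac\tau s+C\eta^2\int_s^\tau\log\frac\tau\sigma\,\|Y(\sigma)\|\,d\sigma.$$

Now $\int_0^\tau\log(\tau/\sigma)d\sigma=\tau$. For $\tau\le\eta^{-2}/2C$, the last term is therefore at most half of $\sup_{[s,\tau]}\|Y\|$ and can be absorbed. This gives the bound $CL(\tau/s)$ for $Y$, and then for $X$. The rest of the interval has a bounded ratio of endpoints and costs a constant.

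*Family I.* The components with $j\ne\pm1$ decouple and evolve unitarily. On the components $j=1,-1$, put

$$r=(r_1,r_{-1}),\quad \tilde r=(r_{-1},r_1),\quad d=(r_{-1},-r_1),\quad \Delta=r_{-1}^2-r_1^2.$$

Then

$$P-Q=dd^{\mathsf T},\qquad P+Q=2rr^{\mathsf T}+\tilde r\tilde r^{\mathsf T},\qquad d\cdot r=0,\qquad d\cdot\tilde r=\Delta.\tag{11}$$

The coefficient of $\kappa$ in (10) is the $4\times4$ matrix

$$\mathcal R=\begin{pmatrix}0&P-Q\\-(P+Q)&0\end{pmatrix},\qquad \mathcal R^2=-\Delta\begin{pmatrix}d\tilde r^{\mathsf T}&0\\0&\tilde rd^{\mathsf T}\end{pmatrix}.$$

Thus $\mathcal R^2=0$ if $\Delta=0$, and $\mathcal R^2(\mathcal R^2+\Delta^2)=0$ otherwise. In both cases $\|e^{x\mathcal R}\|\le C(1+|x|)$ for real $x$. By (3), the propagator of $\kappa\mathcal R$ is bounded by $CL(\tau/s)$.

For $\tau\le1/\eta$, the other terms in this block have norm $O(\eta)$. With $Z=(X,Y)$, Duhamel's formula gives

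$$|Z(\tau)|\le CL(\tau/s)|Z(s)|+C\eta\int_s^\tau L(\tau/\sigma)|Z(\sigma)|\,d\sigma.$$

Since $\int_0^\tau L(\tau/\sigma)d\sigma=2\tau$, the same absorption argument gives the bound $CL(\tau/s)$.

For $1/\eta\le\tau\le\eta^{-2}$, consider the resonant terms of (7) that couple $j=1$ to $j=-1$. Their frequencies are $\pm2\eta$ or $\pm2\eta\pm\eta^2$, of modulus at least $\eta$. Lemma 3, with $s_0=1/\eta$ and $\Lambda=1$, reduces the problem to (10) with $P,Q$ replaced by their diagonal entries $m$ and $r_j^2$. For that system,

$$q_j=(m+r_j^2)|X_j|^2+(m-r_j^2)|Y_j|^2$$

is positive definite, because $AB\neq0$. The terms containing $\kappa$ cancel in its derivative, leaving $|q_j'|\le C\eta^2q_j$. So the propagator is bounded up to time $\eta^{-2}$.

Composing the bounds on the successive intervals proves Proposition 2. ∎

### 5.5. Consequences on the line

Let $U_f(\eta)$ be the sideband vector of a function $f$, and define

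$$\|f\|_*^2=\int_0^{1/2}L(\eta^{-2})^2\,\|U_f(\eta)\|^2\,d\eta .$$

**Corollary 4.** *For $1\le s\le\tau$ and $f\in H^1$:*

*(i) $\|S(\tau,s)f\|_{H^1}\le CL(\tau/s)\|f\|_{H^1}$.*

*(ii) If $\|f\|_*<\infty$, then $\|S(\tau,s)f\|_{H^1}\le C\|f\|_*$, and $e^{i\lambda mK}e^{-i\tau\partial_y^2/2}S(\tau,s)f$ converges in $H^1$.*

*(iii) $\|S(\tau,s)f\|_\infty\le C\|f\|_{H^1}$, and $\|S(\tau,s)f\|_\infty\to0$ as $\tau\to\infty$.*

*Proof.* Part (i) follows from (8). Part (ii) follows from Proposition 2 and dominated convergence. For (iii), the embedding $h^1\subset\ell^1$ and the Cauchy–Schwarz inequality give

$$\|S(\tau,s)f\|_\infty\le C\int_0^{1/2}L(\eta^{-2})\|U_f(\eta)\|\,d\eta\le C\|f\|_{H^1}.$$

A free Schrödinger wave with $H^1$ data tends to zero uniformly. So (ii) gives the decay when $\|f\|_*<\infty$. Such $f$ are dense in $H^1$, and the uniform bound extends the decay to all of $H^1$. ∎

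## 6. Stability analysis: proof of Theorem 1

We use the one-dimensional Strichartz estimate [13, Theorem 2.3.3]. If $iu_\tau+\frac12u_{yy}=h$ on an interval $I$, then

$$\|u\|_{L^4(I;L^\infty)}\le C\big(\|u(\inf I)\|_2+\|h\|_{L^1(I;L^2)}\big),$$

with $C$ independent of $I$.

Multiplication by $\Phi$ is uniformly bounded on $H^1(\mathbb R)$, as one sees by estimating on each period. Thus (6) has a unique local solution, continuous in $H^1$, which continues while its norm stays finite. Also,

$$\|\mathcal N\|_{H^1}\le C\big(\|u\|_\infty+\|u\|_\infty^2\big)\|u\|_{H^1}.\tag{12}$$

Let $s=\tau(t_0)$, so that $\epsilon\le C\epsilon_0s^{1/4}$. Duhamel's formula is

$$u(\tau)=S(\tau,s)f+\int_s^\tau S(\tau,\sigma)\big[-i\kappa\mathcal N(\sigma)\big]\,d\sigma.\tag{13}$$

Set $\mathcal J(\tau)=\int_s^\tau\|\kappa\mathcal N\|_{H^1}d\sigma$, and suppose that $\mathcal J\le\epsilon$ on $[s,\tau_1]$. By Corollary 4,

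$$\|u(\tau)\|_{H^1}\le C\epsilon L(\tau/s),\qquad\|u(\tau)\|_\infty\le C\epsilon\qquad(s\le\tau\le\tau_1).\tag{14}$$

On $I_n=[2^ns,2^{n+1}s]\cap[s,\tau_1]$, the coefficients of the linear terms in (6) are $O(1/\tau)$ and so have bounded integral. The Strichartz estimate therefore gives $\|u\|_{L^4(I_n;L^\infty)}\le C\epsilon(1+n)$. From (3), (12) and Hölder's inequality in time,

$$\int_{I_n}\|\kappa\mathcal N\|_{H^1}\,d\sigma\le C\Big[\frac{\epsilon^2(1+n)^2}{(2^ns)^{1/4}}+\frac{\epsilon^3(1+n)^3}{(2^ns)^{1/2}}\Big].\tag{15}$$

Summing over $n$ gives $\mathcal J(\tau_1)\le C\epsilon(\epsilon_0+\epsilon_0^2)$, which is at most $\epsilon/2$ for small $\epsilon_0$. By continuity, the solution is global and $\mathcal J\le\epsilon$ for all $\tau$.

The bounds in (a) and (b) now follow from (14), since $k$ is comparable to $\tau$. The decay in (a) follows from Corollary 4(iii) and dominated convergence in (13).

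For (c), note that $(\hat h(j\pm\eta))_j$ are the Fourier coefficients of the periodization of $he^{\mp i\eta y}$, up to a constant. Hence

$$\sup_\eta\|U_h(\eta)\|\le C\sum_{n\in\mathbb Z}\|h\|_{H^1(2\pi n,\,2\pi(n+1))}.\tag{16}$$

For $h=f$, the right side is finite by the weighted assumption and Cauchy–Schwarz. So $\|f\|_*<\infty$.

For $h=\mathcal N$, the right side is at most $C(1+\|u\|_\infty)\|u\|_{H^1}^2$. Splitting the integral that defines $\|\cdot\|_*$ at $\eta=1/(2\sigma)$, we find

$$\|\mathcal N(\sigma)\|_*\le CL(\sigma)\Big[\|\mathcal N\|_{H^1}+\sigma^{-1/2}(1+\|u\|_\infty)\|u\|_{H^1}^2\Big].$$

By (14) and (15), $\int_s^\infty\|\kappa\mathcal N\|_*\,d\sigma<\infty$. Corollary 4(ii) and dominated convergence in (13) then give the limit in $H^1$. Call it $u_+$.

Finally, $\mathcal U(t)e^{i\tau\partial_y^2/2}u_+$ solves (1) with $V=g=0$. Solutions of that linear equation are continuous in $L^2$ through $t_*$. To see this, apply the lens transformation with another width that does not vanish at $t_*$. Since $\mathcal U$ is unitary, $e^{i\lambda mK}(\psi-\psi_0)$ converges in $L^2$. ∎

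## 7. Dynamical instability: proof of Theorem 2

Now $\kappa=g_0k^{\gamma-1}$. Thus $|\kappa|$ is comparable to $|g_0|\tau^{\gamma-1}$, and $|\kappa'|\le C|\kappa|/\tau$. In both cases of the theorem, $|\kappa(s)|$ is small for large $s$. The equations (7), (10) and (11) remain valid for Family I, with no remainder in (7).

*Step 1: an unstable eigenvalue.* Consider the $4\times4$ matrix

$$\mathcal A(\zeta)=-i\zeta\,\mathrm{diag}(J,J)+(\mathrm{sign}\,g_0)\,\mathcal R,\qquad J=\mathrm{diag}(1,-1).$$

For nonreal $\omega$, put $\mathcal D=(\omega-\zeta J)^{-1}$. Eliminating $X$ and using (11), we see that $-i\omega$ is an eigenvalue when $d^{\mathsf T}\mathcal D(P+Q)\mathcal Dd=1$. This condition is

$$(\omega^2-\zeta^2)^2=(\Delta\omega+m\zeta)^2+8A^2B^2\zeta^2.\tag{17}$$

If $\Delta\ne0$, it has roots with $\omega/\zeta\to(-m\pm i\sqrt8\,|AB|)/\Delta$ as $\zeta\to0$. If $\Delta=0$, it has roots with $\omega^2=\zeta^2-\zeta\sqrt{m^2+8A^2B^2}$, which is negative for small $\zeta>0$. In either case we can fix $\zeta_0>0$ such that $\mathcal A(\zeta_0)$ has an eigenvalue with positive real part.

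*Step 2: growth of a sideband.* The nonresonant part of (7) is $\kappa E_0(\tau)$. The entries of $E_0$ are sums of exponentials with frequencies of modulus at least $\frac14$, so $E_0$ has a uniformly bounded primitive $F_0$. As in (9), $\tilde U=(1-\kappa F_0)U$ solves the resonant system up to an operator error $O(\kappa^2+|\kappa'|)$.

Take $\eta=\zeta|\kappa(s)|$, with $\zeta$ in a small interval $I_0$ around $\zeta_0$. Use the time $\theta=|\kappa(s)|(\tau-s)$ on $s\le\tau\le s'=(1+\delta)s$. In the variables of (10), $\tilde U$ evolves by $\mathcal A(\zeta_0)$ on the four components with $j=\pm1$, and unitarily on the others. The error is an operator of norm

$$O\big(\delta+|I_0|+|\kappa(s)|+1/s\big).$$

Let $\Gamma_1>0$ be the largest real part of an eigenvalue of $\mathcal A(\zeta_0)$. Let $\Gamma_2\in[0,\Gamma_1)$ bound the smaller real parts, and put $\varepsilon=(\Gamma_1-\Gamma_2)/4$. Split the vector as $Z_1+Z_2$. Here $Z_1$ lies in the spectral subspace with real part $\Gamma_1$, and $Z_2$ contains everything else.

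Choose equivalent norms adapted to the Jordan form, and then make the error small. We obtain

$$\frac{d\|Z_1\|}{d\theta}\ge(\Gamma_1-\varepsilon)\|Z_1\|-\varepsilon\|Z_2\|,\qquad \frac{d\|Z_2\|}{d\theta}\le(\Gamma_2+\varepsilon)\|Z_2\|+\varepsilon\|Z_1\|.$$

Therefore $\|Z_1\|-\|Z_2\|$ grows at least at the rate $\Gamma=(\Gamma_1+\Gamma_2)/2$.

Start with $\|Z_1\|=1$ and $Z_2=0$. At time $s'$ we have $\|Z_1\|\ge\|Z_2\|$ and $\|Z_1\|\ge H:=e^{\Gamma\delta s|\kappa(s)|}$. Since $U=\tilde U+O(\kappa)\tilde U$, the four components of $U(s')$ with $j=\pm1$ have norm at least $H/C$.

*Step 3: a localized perturbation.* Let $f$ have these initial vectors for $\eta\in I=|\kappa(s)|I_0$, each multiplied by a measurable phase, and zero for other $\eta$. Then $\|f\|_{H^1}\le C$.

Put $u=S(s',s)f$. One of the four functions $\hat u(\pm1\pm\eta)$ has modulus whose integral over $I$ is at least $H|I|/C$. Choose the phases to make that function nonnegative.

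The transform $\hat u$ is supported in $\mathbb Z\pm I$. A translate and dilate $\chi$ of a fixed smooth bump equals one on the chosen interval and vanishes on the others. Its inverse Fourier transform has bounded $L^1$ norm, so

$$H|I|/C\le\Big|\int\chi\hat u\,d\xi\Big|\le C\|u\|_\infty .$$

Since $s|\kappa(s)|$ is comparable to $s^\gamma$ and $|I|$ is comparable to $s^{\gamma-1}$, this proves the stated lower bound.

On the compact interval $[s,s']$, the nonlinear solution with datum $\epsilon f$ equals $\epsilon S(\tau,s)f+O(\epsilon^2)$ in $H^1$. Letting $\epsilon\to0$, the bound in Theorem 1(a) would give $\|S(s',s)f\|_\infty\le C\|f\|_{H^1}$ for all $s$. This contradicts the lower bound. ∎

## 8. Conclusion

The nonlinear resonance of a sinusoidal lattice mode does not require a divergent scattering length. At constant scattering length it is asymptotically stable at every amplitude and for both signs of the interaction. With a lattice of bounded depth, the same is true of every periodic $H^1$ state. Increasing the interaction as a power $0<\gamma<1$ of the compression makes every sinusoidal mode linearly unstable.

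As in [1], the backgrounds are infinitely extended and the lattice, when present, is compressed with the wave. Our statements hold within the one-dimensional GP equation, up to the resonance time. We make no claim about continuation past $t_*$, where the phases diverge logarithmically if $g(t_*)\ne0$. Large perturbations at early times, and the nonlinear development of the instability of Theorem 2, are not treated here.
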